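# A short proof of the Douba–Lee–Marquis–Ruffoni theorem on reflection groups with three-dimensional limit sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douba, Lee, Marquis and Ruffoni proved that the Przytycki–Świątkowski subdivision of any $n$-vertex complex of dimension at most 3 is the nerve of a right-angled reflection subgroup of a fixed cocompact arithmetic lattice in $\mathrm{Isom}(\mathbb H^n)$. Their proof uses a table of vectors and two exhaustive computer checks. We prove the full theorem with neither. The main step becomes one inequality, which comes down to $1-\varphi^2=-\varphi$ for the golden ratio $\varphi$.

## 1. Introduction

Let $L$ be a finite simplicial complex of dimension at most 3. Przytycki and Świątkowski [PS], extending a two-dimensional construction of Dranishnikov [Dr], defined a subdivision $L^\#$ of $L$, which we recall in §2. The *nerve* of a right-angled reflection group is the complex whose simplices are the sets of pairwise commuting standard generators. We give a new proof of the following result.

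**Theorem** (Douba–Lee–Marquis–Ruffoni [DLMR, Theorem 1.2]). *For each $n\ge4$ there is a cocompact arithmetic lattice $\Delta_n<\mathrm{Isom}(\mathbb H^n)$ such that, for every simplicial complex $L$ on $n$ vertices and of dimension $d\le 3$, the lattice $\Delta_n$ contains a right-angled reflection subgroup $\Gamma_L$ with nerve $L^\#$. If $d\ge1$, then $\Gamma_L$ can be chosen Zariski-dense in $\mathrm{Isom}(\mathbb H^n)$.*

Such groups are convex cocompact, since they are geometrically finite and a cocompact lattice has no parabolics. The theorem answered a question of M. Kapovich: it gives a convex cocompact group, acting on $\mathbb H^{16}$, whose limit set is a Čech cohomology sphere but not a sphere.

**Previous work.** To my knowledge, the proof in [DLMR, §3] is the only one so far. The later papers [MYZ] and [Do] realize particular families of nerves in $\mathbb H^5$ and do not reprove the theorem.

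The idea of [DLMR], which we keep, is to use for each tetrahedron one copy of the right-angled 120-cell with the four facets at a vertex removed. Their proof lists the normal vectors in a table of 14 types, and matches these with the vertices of the 600-cell by an explicit $5\times5$ matrix. It must then show that walls from different copies are disjoint. This is split into four cases. Two of them are settled by exhaustive SageMath computations, of 78 and 66 possibilities.

**What is new.** The groups are those of [DLMR], written in other coordinates. The proof is new in three places.

1. We use the four *removed* facets as coordinate hyperplanes. Each spatial coordinate of a remaining normal vector is then, up to sign, an entry of the Gram matrix of the 120-cell, so it is $0$ or at least $\varphi$ (Lemma 1). This replaces the table and the matrix.
2. We compare two simplices by folding one onto the other (Lemma 2). This replaces all four cases and both computer checks.
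3. We prove Zariski density directly, without the results of Vinberg and Benoist–de la Harpe used for that step in [DLMR].

The proof occupies §§3–5. It uses no result of [DLMR], and from [PS] it takes only the definition of $L^\#$. As a by-product, §6 lowers the dimension 16 above to 14.

## 2. Definitions and classical facts

Put $\varphi=(1+\sqrt5)/2$, $\mathcal O=\mathbb Z[\varphi]$ and $[n]=\{1,\dots,n\}$. We have $\varphi^2=\varphi+1$, so $\varphi^{-1}=\varphi-1\in\mathcal O$ and $\varphi^2(2-\varphi)=1$.

### The lattice

For $n\ge 2$, let $V_n$ be $\mathbb R^{n+1}$ with basis $e_0,\dots,e_n$ and the form
$$\langle x,y\rangle=-\varphi x_0y_0+x_1y_1+\dots+x_ny_n .$$
Let $\mathbb H^n=\{x:\langle x,x\rangle=-1,\ x_0>0\}$. Let $\Delta_n$ be the group of matrices in $\mathrm{GL}_{n+1}(\mathcal O)$ that preserve the form and $\mathbb H^n$.

The Galois conjugate of $-\varphi$ is positive, so the conjugate form is positive definite. By the theorems of Borel–Harish-Chandra [BHC] and Mostow–Tamagawa [MT], this implies that $\Delta_n$ is a cocompact arithmetic lattice. If $u\in\mathcal O^{n+1}$ and $\langle u,u\rangle=1$, then the reflection
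$$r_u(x)=x-2\langle x,u\rangle u$$
belongs to $\Delta_n$.

This form was studied by Bugaenko [Bu], and its relation to the 120-cell is well known [ALR, §3]. The substitution $x_0=c_1+\dots+c_{n+1}$, $x_i=\varphi c_i$ turns it into the form of [DLMR].

### Right-angled polyhedra

We use the following case of Poincaré's theorem on Coxeter polyhedra [VS, Ch. 5, §1].

**(P)** *Let $S\subset V_n$ be a finite set of vectors $u$ with $\langle u,u\rangle=1$ and $u_0>0$. Suppose that for distinct $u,u'\in S$, either $\langle u,u'\rangle=0$ or $\langle u,u'\rangle<-1$. Then the $r_u$, $u\in S$, are the standard generators of a discrete right-angled reflection group. Two distinct generators commute exactly when their vectors are orthogonal.*

The polyhedron here is $\{x\in\mathbb H^n:\langle x,u\rangle\le0\text{ for all }u\in S\}$. It contains $e_0/\sqrt\varphi$ in its interior. The projection of this point to $u^\perp$, or to $u^\perp\cap u'^\perp$ when $\langle u,u'\rangle=0$, satisfies all the other inequalities strictly. So each $u$ gives a facet, and two facets meet exactly when their vectors are orthogonal.

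### The 600-cell

Let $C$ be the boundary complex of the regular 600-cell inscribed in the unit sphere of $\mathbb R^4$. We use three classical facts; see [Co], especially §8.7.

- **(C1)** For vertices $z,w$ we have $2\,z\cdot w\in\{0,\pm\varphi^{-1},\pm1,\pm\varphi,\pm2\}$. The value $\varphi$ occurs exactly when $z$ and $w$ are adjacent. In particular, edges have length $\varphi^{-1}$.
- **(C2)** Vertex links are regular icosahedra and edge links are regular pentagons. The complex is *flag*, meaning that pairwise adjacent vertices span a simplex.
- **(C3)** Every permutation of the vertices of a tetrahedron of $C$ is induced by a unique orthogonal symmetry of $C$.

### The subdivision

We recall the definition from [PS]; see [Ma, §4.1] for pictures. Fix a tetrahedron $t_1t_2t_3t_4$ of $C$, and let $K$ be the full subcomplex on the other 116 vertices. The group $S_4$ acts on $K$ by (C3). For nonempty $I\subseteq[4]$, put
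$$K_I=\text{the full subcomplex of $K$ on the vertices adjacent to every $t_j$ with $j\notin I$.}$$
Thus $K_{[4]}=K$, and (C2) describes the others.

- $K_{\{i\}}$ is a single vertex $a_i$. It is the apex of the other tetrahedron on the face opposite $t_i$.
- $K_{\{i,j\}}$ is a path $a_i,m_{ij},a_j$. It is what remains of the pentagonal edge link $t_i,t_j,a_i,m_{ij},a_j$.
- $K_{\{i,j,k\}}$ is an icosahedron with the vertices of one triangle deleted. This is Dranishnikov's subdivided triangle, with corners $a_i,a_j,a_k$.

The complex $K$ is a ball bounded by these four subdivided triangles. So $K$ is an $S_4$-invariant subdivision of the tetrahedron with vertex set $[4]$, in which the face $I$ is subdivided as $K_I$.

Now let $L$ have vertex set $[n]$ and dimension at most 3. We regard its simplices as subsets of $[n]$. A *chart* of a simplex $\sigma$ is an injection $\iota:\sigma\to[4]$. The complex $L^\#$ is obtained by subdividing each $\sigma$, through a chart, into a copy $\sigma^\#$ of $K_{\iota(\sigma)}$. Charts restrict to charts of faces. Changing a chart by $\pi\in S_4$ changes the identification by the action of $\pi$ on $K$.

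The *carrier* of a vertex $v$ of $L^\#$ is the smallest simplex $\sigma$ of $L$ with $v\in\sigma^\#$.

## 3. One tetrahedron

**Lemma 1.** *There is a map $z\mapsto\hat z$ from the vertices of $K$ to $\mathcal O^5\subset V_4$ with the following properties.*

- **(a)** *$\langle\hat z,\hat w\rangle$ is $1$ if $z=w$, is $0$ if $z,w$ are adjacent, and is at most $-\varphi$ otherwise.*
- **(b)** *For $i\in[4]$, the coordinate $\hat z_i$ is $0$ if $z$ is adjacent to $t_i$, and is at least $\varphi$ otherwise. Also $\hat z_0>0$.*
- **(c)** *The map is $S_4$-equivariant, where $S_4$ fixes $e_0$ and permutes $e_1,\dots,e_4$.*
- **(d)** *$\hat a_i=e_0+\varphi e_i$ and $\hat m_{ij}=\varphi(e_0+e_i+e_j)$.*

*Proof.* For every vertex $z$ of $C$, start with $\hat z=\varphi\,(1,\sqrt2\,z)\in V_4$. These are the normals of the right-angled 120-cell. By (C1),
$$\langle\hat z,\hat w\rangle=\varphi^2(2\,z\cdot w-\varphi)\in\mathcal O. \tag{1}$$
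This equals $\varphi^2(2-\varphi)=1$ if $z=w$, equals $0$ if $z,w$ are adjacent, and is at most $\varphi^2(1-\varphi)=-\varphi$ otherwise. So (a) holds for all vertices of $C$.

In particular, $\hat t_1,\dots,\hat t_4$ are orthonormal. After applying an isometry of $V_4$ to all the vectors, which preserves (1), we may assume that $\hat t_i=-e_i$. Then
$$\hat z_i=-\langle\hat z,\hat t_i\rangle\in\mathcal O\qquad(i\in[4]), \tag{2}$$
and the first assertion of (b) follows from (a).

The segment $a_1t_1$ is a diagonal of a regular pentagon of side $\varphi^{-1}$, so it has length $1$. Hence $2\,a_1\cdot t_1=1$, and (1) and (2) give $\hat a_1=ce_0+\varphi e_1$ for some $c$. Since $\varphi^2-\varphi c^2=1$, we have $c=\pm1$. Changing the sign of every zeroth coordinate if necessary, we may assume that $c=1$. Then
$$\hat z_0=\hat z_1-\varphi^{-1}\langle\hat z,\hat a_1\rangle\in\mathcal O .$$
For a vertex $z\ne a_1$ of $K$, this formula also shows that $\hat z_0\ge0$. If $\hat z_0$ were $0$, we would have $\hat z_1^2+\dots+\hat z_4^2=1$, which is impossible because each term is $0$ or at least $\varphi^2$. This proves (b) and integrality.

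By (1) and (2), a symmetry $\pi\in S_4$ satisfies $(\widehat{\pi z})_{\pi(i)}=\hat z_i$ for $i\in[4]$. A unit vector with positive zeroth coordinate is determined by its other coordinates. This gives (c), and with it the formula for $\hat a_i$.

Finally, $\hat m_{ij}$ lies in the span of $e_0,e_i,e_j$ and is orthogonal to $\hat a_i$ and $\hat a_j$. So it equals $s(e_0+e_i+e_j)$, where $s>0$ and $s^2(2-\varphi)=1$. Thus $s=\varphi$. ∎

## 4. Folding

Let $v$ be a vertex of $L^\#$. Choose a simplex $\sigma$ with $v\in\sigma^\#$ and a chart $\iota$ of $\sigma$. Let $z$ be the corresponding vertex of $K_{\iota(\sigma)}$, and define
$$\tilde v=\hat z_0\,e_0+\sum_{i\in\sigma}\hat z_{\iota(i)}\,e_i\ \in\mathcal O^{n+1}.$$

By Lemma 1(b), a vertex $z$ lies in $K_I$ exactly when $\hat z_j=0$ for all $j\in[4]\setminus I$. So the sum omits no nonzero coordinate of $\hat z$, and it does not change if we restrict the chart to the carrier of $v$. By Lemma 1(c), it does not depend on the chart. Hence $\tilde v$ is well defined, and it has two properties.

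- **(i)** We have $\tilde v_0>0$. For $i\in[n]$, we have $\tilde v_i\ge\varphi$ if $i$ belongs to the carrier of $v$, and $\tilde v_i=0$ otherwise.
- **(ii)** For vertices $v,w$ of a single $\sigma^\#$, the product $\langle\tilde v,\tilde w\rangle$ is $1$ if $v=w$, is $0$ if they are adjacent in $\sigma^\#$, and is at most $-\varphi$ otherwise. In particular, it is always at most $1$.

Property (ii) is Lemma 1(a), because each $K_I$ is a full subcomplex. The next lemma handles all remaining pairs at once.

**Lemma 2.** *Let $v,w$ be vertices of $L^\#$ with carriers $\sigma,\rho$, neither of which contains the other. Then $\langle\tilde v,\tilde w\rangle\le-\varphi$.*

*Proof.* We may assume that $|\rho|\le|\sigma|$. Choose an injection $f:\rho\to\sigma$ that is the identity on $\rho\cap\sigma$. If $\iota$ is a chart of $\sigma$, then $\iota\circ f$ is a chart of $\rho$. Through these charts, $f$ carries $w$ to a vertex $w'$ of $\sigma^\#$ with
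$$\tilde w'=\tilde w_0\,e_0+\sum_{j\in\rho}\tilde w_j\,e_{f(j)}.$$
Since $\rho\setminus\sigma$ is nonempty, (i) and (ii) give
$$\langle\tilde v,\tilde w\rangle=\langle\tilde v,\tilde w'\rangle-\sum_{j\in\rho\setminus\sigma}\tilde v_{f(j)}\,\tilde w_j\ \le\ 1-\varphi^2=-\varphi .\qquad∎$$

## 5. Proof of the Theorem

**The group and its nerve.** Every edge of $L^\#$ lies in some $\sigma^\#$, and so does every pair of vertices with nested carriers. Therefore (ii) and Lemma 2 show that, for all vertices $v,w$ of $L^\#$,
$$\langle\tilde v,\tilde w\rangle\ \begin{cases}=1&\text{if }v=w,\\ =0&\text{if $v,w$ are adjacent},\\ \le-\varphi&\text{otherwise.}\end{cases} \tag{3}$$
Let $\Gamma_L$ be the group generated by the reflections $r_{\tilde v}$. It lies in $\Delta_n$ because the $\tilde v$ are unit vectors in $\mathcal O^{n+1}$. By (P), it is a right-angled reflection group, and two distinct generators commute exactly when the corresponding vertices are adjacent.

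To identify the nerve with $L^\#$, it remains to see that $L^\#$ is flag. Pairwise adjacent vertices have pairwise orthogonal vectors. By Lemma 2 their carriers form a chain, so the vertices lie in a single $\sigma^\#$. By (ii) they are pairwise adjacent there. They span a simplex because $\sigma^\#$ is a copy of a full subcomplex of the flag complex $C$.

**Zariski density.** Suppose that $d\ge1$, and number the vertices so that $\{1,2\}$ is an edge of $L$. By Lemma 1(d), the group $\Gamma_L$ contains the reflections in
$$u_i=e_0+\varphi e_i\quad(i\in[n])\qquad\text{and}\qquad m=\varphi(e_0+e_1+e_2).$$
By conjugation, it also contains the reflection in $u_0=r_{u_3}(m)=m+2\varphi^2u_3$.

The vectors $u_1,\dots,u_n$ form a basis of the hyperplane $x_1+\dots+x_n=\varphi x_0$, which does not contain $m$. So the unit vectors $u_0,\dots,u_n$ form a basis of $V_n$. Their products are
$$\langle u_i,u_j\rangle=-\varphi\ \ (1\le i<j),\qquad \langle u_0,u_3\rangle=\varphi^2,\qquad \langle u_0,u_j\rangle\le-2\varphi^3\ \ (j\ne0,3).$$

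All of these exceed $1$ in absolute value. So for $0\le i<j\le n$, the element $r_{u_i}r_{u_j}$ is a nontrivial hyperbolic translation. It has infinite order in the one-dimensional group $\mathrm{SO}(1,1)$ that acts on $\operatorname{span}(u_i,u_j)$ and fixes its orthogonal complement pointwise. The Lie algebra of the Zariski closure $G$ of $\Gamma_L$ therefore contains the infinitesimal generator of that group,
$$u_i\wedge u_j:\ x\mapsto\langle x,u_i\rangle u_j-\langle x,u_j\rangle u_i .$$
These elements form a basis of $\mathfrak{so}(V_n)\cong\Lambda^2V_n$. Since $\mathrm{SO}(V_n)$ is Zariski-connected, it lies in $G$. As $G$ also contains a reflection, $G=\mathrm O(V_n)$. This completes the proof of the Theorem. ∎

## 6. A by-product

Because all the coordinates are nonnegative, two non-adjacent vertices of $L$ can share a coordinate axis.

**Proposition.** *Let $L$ be as in the Theorem, and suppose that it has $k$ disjoint pairs of non-adjacent vertices. Then $\Delta_{n-k}$ contains a right-angled reflection group with nerve $L^\#$.*

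*Proof.* Number the vertices so that the pairs are $\{i,i'\}$, where $1\le i\le k$ and $i'=n+1-i$. Let $p:V_n\to V_{n-k}$ be the linear map that fixes $e_0,\dots,e_{n-k}$ and sends $e_{i'}$ to $-e_i$. Then
$$\langle p\tilde v,p\tilde w\rangle=\langle\tilde v,\tilde w\rangle-\sum_{i=1}^k\bigl(\tilde v_i\tilde w_{i'}+\tilde v_{i'}\tilde w_i\bigr).$$
By (i), the sum is nonnegative. It vanishes when $v,w$ lie in a common $\sigma^\#$, since $\sigma$ contains no pair $\{i,i'\}$. So the vectors $p\tilde v$ still satisfy (3). Their coordinates lie in $\mathcal O$ and their zeroth coordinates are positive, so (P) applies as before. ∎

The Björner–Lutz triangulation $L$ of the Poincaré homology sphere has 16 vertices and 106 edges [BL], hence 14 non-adjacent pairs. If no two of these pairs were disjoint, all 14 would share a vertex. That vertex would have only one neighbour, which is impossible in a 3-manifold. So the Proposition applies with $k=2$.

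The resulting group is convex cocompact, so its limit set is homeomorphic to its Gromov boundary. Its nerve is a homology 3-sphere that is not simply connected. For a hyperbolic right-angled Coxeter group with such a nerve, the boundary is a Čech cohomology 3-sphere not homeomorphic to $S^3$; see [BM] and [Da, §9]. We obtain the following, which confirms the expectation in [DLMR, §1] that dimension 16 is not optimal.

**Corollary.** *There is a convex cocompact right-angled reflection group in $\mathrm{Isom}(\mathbb H^{14})$ whose limit set is a Čech cohomology 3-sphere not homeomorphic to $S^3$.*
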